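\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}{Question}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Lexp}{\mathcal{L}_{\exp}}
\newcommand{\SSy}{\mathrm{SSy}}
\DeclareMathOperator{\td}{td}

\begin{document}
\title{Khoussainov's Conjecture and the Models of Arithmetic\\ with a Co-c.e.\ Quotient Presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Background -- Quotient Presentations}

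By Tennenbaum's theorem, the only computable model of Peano Arithmetic ($\PA$) is the standard one. This statement assumes that equality in the model is decidable. If an element may have many names, then the operations of any countable model can be made computable, by writing the model as a quotient of a term algebra. The difficulty then lies entirely in deciding when two names denote the same element.

\begin{definition}
Let $A$ be an algebra, that is, a structure whose signature has only function and constant symbols. A \emph{computable quotient presentation} of $A$ is a computable algebra $B$ with domain $\N$, together with a congruence $E$ on $B$ such that $B/E\cong A$. It is called a \emph{negative presentation} if $E$ is co-c.e.
\end{definition}

In 2016, Khoussainov conjectured that Tennenbaum's theorem survives for c.e.\ congruences, but not for co-c.e.\ ones. Godziszewski and Hamkins \cite{GH} proved the first half. Our subject is the second.

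\begin{conjecture}[Khoussainov, see \cite{GH}]
Some nonstandard model of arithmetic has a negative presentation.
\end{conjecture}

Godziszewski and Hamkins showed that such a model cannot have $0'$ in its standard system, and in particular cannot be $\Sigma_1$-sound. They left the conjecture open. They also asked, as its central case, whether a nonstandard model has a quotient presentation with computable operations and a c.e.\ strict order.

Godziszewski has since announced in talks a joint result with Harrington and Slaman: some nonstandard model has a negative presentation in the signature $\{0,1,S,+,\cdot\}$. We know of no written account. To our recollection, their argument is a priority construction that uses Hilbert's basis theorem. We claim no novelty for that existence statement.

\subsection{New Results}

We determine exactly which models of $\PA$ have a negative presentation, and we show that the answer is the same when exponentiation is required to be computable as well. Let $\Lexp=\{0,1,+,\cdot,2^x\}$.

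\begin{thm}\label{thm:main}
For a countable model $M$ of $\PA$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $(M,+,\cdot)$ has a negative presentation,
\item $(M,0,1,+,\cdot,2^x)$ has a negative presentation,
\item $M$ has a $0'$-computable copy.
\end{enumerate}
\end{thm}

This proves the conjecture in a strong form.

\begin{corollary}
Every consistent c.e.\ extension of $\PA$ has a nonstandard model with a negative presentation in the signature $\Lexp$.
\end{corollary}
\begin{proof}
Add a constant, with axioms saying that it exceeds every numeral. The Henkin construction gives a $0'$-computable model of the resulting theory, to which Theorem~\ref{thm:main} applies.
\end{proof}

The signature cannot be enlarged arbitrarily. The first part of the next proposition answers the question of Godziszewski and Hamkins about the strict order. It needs only the observation that the order is discrete.

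\begin{prop}\label{prop:limits}
Let $M$ be a nonstandard model of $\PA$.
\begin{enumerate}[label=(\alph*)]
\item In no computable quotient presentation of $(M,+,\cdot)$ is the relation $<$ c.e.
\item The expansion of $(M,+,\cdot)$ by truncated subtraction has no negative presentation, and neither does its expansion by $\lfloor x/2\rfloor$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix names for $0$ and $1$. We have $x=y$ iff $x<y+1$ and $y<x+1$, while $x\neq y$ iff $x<y$ or $y<x$. So if $<$ is c.e., then the congruence is computable, contradicting Tennenbaum's theorem. This proves (a).

Since $x<y$ iff $\max(y-x,0)\neq0$, the first claim of (b) follows from (a). For the second, note that $x$ is odd iff $x\neq2\lfloor x/2\rfloor$, and even iff $x\neq2\lfloor x/2\rfloor+1$. A negative presentation would thus compute the $n$-th binary digit of any element, for $n\in\N$. But $M$ codes a noncomputable set.
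\end{proof}

\subsection{Strong Jump Inversion for Algebras}

The main implication of Theorem~\ref{thm:main} is (c)$\Rightarrow$(b). It is a strong jump inversion result in the spirit of \cite{CFH}. Its closest analogue is Khisamiev's theorem that $0'$-computable torsion-free abelian groups have negative presentations \cite{Khisamiev}.

We must enumerate inequations between names, with only an approximation to $M$ at our disposal. When the approximation changes, the inequations already enumerated must remain true. We achieve this by giving the affected names new values, which will always be standard numbers. The proof has three parts.

Section~\ref{sec:general} contains the construction, for arbitrary algebras. It requires $0'$ to compute a c.e.\ index for the set of \emph{all} inequations satisfied by a tuple. This is a version of Maia's notion of a c.e.-typed structure \cite{Maia}, and the reassignment of injured elements is a technique found in \cite{CFH,Maia}.

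A $0'$-computable copy only answers questions about one inequation at a time, so the required indices do not come for free. In Section~\ref{sec:arith} we show that, in a $0'$-computable model of $\PA$, the oracle $0'$ can recognize the nonstandard elements. Overspill then lets it certify infinitely many answers at once. It can therefore find the indices, provided that there is a computable list of candidates.

Section~\ref{sec:exp} supplies this list for $\Lexp$, and proves that standard values are always available. The list comes from a predimension argument of the kind introduced by Hrushovski and applied to exponentiation by Zilber \cite{Zilber}. The inequality of Schanuel type that we need holds unconditionally in models of arithmetic.

\section{A General Jump Inversion Theorem}\label{sec:general}

\subsection{Inequation Types}

In this section, $\Lang$ is a computable signature with no relation symbols and at least one constant, and $A$ is a countable $\Lang$-algebra. An \emph{inequation} is a formula $s\neq t$, where $s$ and $t$ are terms. We identify inequations with their codes.

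\begin{definition}
The \emph{inequation type} $I(\vec a)$ of a tuple $\vec a=(a_0,\dots,a_{n-1})$ is the set of inequations in the variables $x_0,\dots,x_{n-1}$ that hold of $\vec a$. We say that $A$ has \emph{listable types} if there is a uniformly computable family of sets $(D_d)_{d\in\N}$ that includes $I(\vec a)$ for every tuple $\vec a$ from $A$. The family may include other sets too.
\end{definition}

\begin{definition}
We say that $A$ has \emph{dense closed terms} if every finite system of inequations with parameters from $A$ that has a solution in $A$ has a solution consisting of values of closed terms.
\end{definition}

\subsection{Main Construction}

\begin{thm}\label{thm:general}
Suppose that $A=\{a_0,a_1,\dots\}$ has dense closed terms, and that there is a $0'$-computable function $g$ with $W_{g(n)}=I(a_0,\dots,a_{n-1})$ for all $n$. Then $A$ has a negative presentation.
\end{thm}
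\begin{proof}
Let $B$ be the term algebra on new variables $z_0,z_1,\dots$, which we identify with a computable algebra on $\N$. We shall define a surjective homomorphism $\nu\colon B\to A$, while enumerating the inequations that it makes true. Fix a computable approximation $g_s$ to $g$, with $g_s(0)=g(0)$ for all $s$.

At each moment, we keep track of the following data:
\begin{itemize}
\item The finite set $\Phi$ of inequations in the $z$-variables enumerated so far.
\item A number $\ell$, and for each \emph{level} $n\leq\ell$ a guess $e_n$ at $g(n)$. We write $V_n=W_{e_0}\cup\dots\cup W_{e_n}$.
\item Finite substitutions $\emptyset=h_0\subseteq h_1\subseteq\dots\subseteq h_\ell$. The domain of $h_n$ is an initial segment of the $z$-variables, and each of its values is a closed term or one of $x_0,\dots,x_{n-1}$.
\end{itemize}
Call a finite set $\Psi$ of inequations \emph{$n$-safe} if $h_n$ can be extended, by sending further variables to closed terms, to a finite substitution $h$ defined on all variables of $\Psi$ with $h\Psi\subseteq V_n$. This is a c.e.\ condition. We make two observations.
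\begin{enumerate}[label=(\roman*)]
\item Suppose that the variables of $\varphi$ lie in the domain of $h_n$, and $h_n\varphi\in V_n$. If $n\leq m\leq\ell$ and $\Psi$ is $m$-safe, then so is $\Psi\cup\{\varphi\}$. This is because $h_n\subseteq h_m$ and $V_n\subseteq V_m$.
\item Suppose that $e_i=g(i)$ for all $i\leq n$. Then every $n$-safe set $\Psi$ is $i$-safe for all $i\leq n$. Indeed, in this case $V_i=I(a_0,\dots,a_{i-1})$ for all $i\leq n$. A witness to $n$-safety shows that the system $h_i\Psi$, with parameters $a_0,\dots,a_{i-1}$, has a solution in $A$. By density it has a solution in closed terms, and this witnesses $i$-safety.
\end{enumerate}
We maintain the invariant that \emph{$\Phi$ is $n$-safe for every $n\leq\ell$}. Initially, $\Phi=\emptyset$, $\ell=0$ and $e_0=g(0)$. Stage $s$ has three steps.
\begin{enumerate}
\item \emph{Injury.} If $e_n\neq g_s(n)$ for some $n\leq\ell$, take the least such $n$, which is positive. Discard all levels from $n$ onward, and set $\ell=n-1$. The set $\Phi$ is unchanged.
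\item \emph{Extension.} Search for a witness $h$ that $\Phi$ is $\ell$-safe. One exists by the invariant. By sending more variables to a constant, arrange that the domain of $h$ is $\{z_j\mid j<k\}$ for some $k$. Set
\[
h_{\ell+1}=h\cup\{z_k\mapsto x_\ell\},\qquad e_{\ell+1}=g_s(\ell+1).
\]
Then $\Phi$ is $(\ell+1)$-safe, since $h\Phi\subseteq V_\ell\subseteq V_{\ell+1}$. Increase $\ell$ by one.
\item \emph{Enumeration.} Consider in turn each pair $(\varphi,n)$ such that $\varphi$ is one of the first $s$ inequations in the $z$-variables, $n\leq\ell$, the variables of $\varphi$ lie in the domain of $h_n$, and $h_n\varphi$ enters $V_n$ within $s$ steps. Search in parallel for
\begin{itemize}
\item witnesses that $\Phi\cup\{\varphi\}$ is $i$-safe for all $i\leq\ell$, and
\item numbers $t>s$ and $i\leq n$ with $g_t(i)\neq e_i$.
\end{itemize}
If the first search finishes first, add $\varphi$ to $\Phi$. Otherwise, go on to the next pair.
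\end{enumerate}
Step 3 terminates: if the second search never succeeds, then $e_i=g(i)$ for all $i\leq n$, and the first search succeeds by (i) and (ii). All three steps preserve the invariant.

We claim that each level is eventually defined, with the correct guess, and never discarded afterward. This is clear for level $0$. Suppose that the levels up to $n$ are permanent before stage $s$, and that $g_t(n+1)=g(n+1)$ for all $t\geq s$. Then level $n+1$ either survives Step 1 of stage $s$, or is created in Step 2. In both cases its guess is correct, so it is never discarded.

Let $h^*$ be the union of the permanent substitutions. It is defined on every $z$-variable, and every $x_n$ is in its range. Let $\nu(t)$ be the value of $h^*t$ under the assignment $x_n\mapsto a_n$. Then $\nu$ is a surjective homomorphism.

Let $\varphi$ be an inequation, and choose $n$ so that the permanent $h_n$ is defined on its variables. If $\varphi$ is ever added to $\Phi$, the invariant at a late stage gives $h_n\varphi\in I(a_0,\dots,a_{n-1})$, so $\varphi$ is true under $\nu$. Conversely, if $\varphi$ is true under $\nu$, then $(\varphi,n)$ is considered at every late stage. Once the approximations to $g(0),\dots,g(n)$ have settled, the second search cannot succeed, and $\varphi$ is added to $\Phi$. Hence the kernel of $\nu$ is co-c.e.
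\end{proof}

\section{Models of Arithmetic Below $0'$}\label{sec:arith}

We identify $\N$ with the standard cut of a model $M$ of $\PA$. The \emph{standard system} $\SSy(M)$ consists of the traces on $\N$ of the subsets of $M$ that are definable with parameters. Besides overspill, we use the following standard facts about nonstandard models (see \cite{Kaye,HP}).
\begin{enumerate}[label=Fact \Alph*., leftmargin=*]
\item Every set in $\SSy(M)$ is computable from every copy of $M$. For each $X\in\SSy(M)$, some member of $\SSy(M)$ is not computable from $X$.
\item In $\PA$, the $\Sigma_1$ formulas are closed under bounded quantification, and each of them is equivalent to an existential formula (the MRDP theorem). Hence satisfaction of $\Sigma_1$ formulas in a copy of $M$ is c.e.\ in that copy.
\end{enumerate}

\begin{lemma}\label{lem:cut}
In a $0'$-computable nonstandard model $M$ of $\PA$, the set of nonstandard elements is c.e.\ in $0'$.
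\end{lemma}
\begin{proof}
By Fact A, $0'\notin\SSy(M)$; this is the obstruction used in \cite{GH}. Fix a bounded formula $\theta$ such that $e\in0'$ iff $\N\vDash\exists t\,\theta(e,t)$. For $b\in M$, let
\[
K_b=\{\,e\in\N\mid M\vDash\exists t<b\ \theta(e,t)\,\}\in\SSy(M).
\]
If $b$ is standard, then $K_b\subseteq0'$. If $b$ is nonstandard, then $K_b\supseteq0'$, and the inclusion is proper because $0'\notin\SSy(M)$. So $b$ is nonstandard iff some $e\notin0'$ belongs to $K_b$. By Fact B, this condition is c.e.\ in $0'$.
\end{proof}

\begin{prop}\label{prop:indices}
Let $M$ be a $0'$-computable nonstandard model of $\PA$, regarded as an $\Lexp$-algebra. If $M$ has listable types, then $0'$ can find a computable index for $I(\vec a)$, uniformly in the tuple $\vec a$.
\end{prop}
\begin{proof}
Let $(D_d)_{d\in\N}$ be the list. Choose a $\Sigma_1$ formula $C(d,k,i)$ that represents its characteristic function in $\PA$. Thus, for standard $d$ and $k$, the only $i\in M$ satisfying $C(d,k,i)$ is $1$ if $k\in D_d$, and $0$ otherwise.

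There are also $\Sigma_1$ formulas $T_n(k,x_0,\dots,x_{n-1},i)$, computable from $n$, such that for standard $k$ the only $i\in M$ satisfying $T_n(k,\vec a,i)$ is $1$ if $k\in I(\vec a)$, and $0$ otherwise. When $k$ codes an inequation in these variables, $T_n$ asserts that there is a sequence evaluating all of its subterms, and compares the values of the two sides. For other $k$, it asserts $i=0$. Consider the formula
\[
\alpha_n(d,\vec x,b)\ \equiv\ \forall k<b\ \exists i\,\bigl(C(d,k,i)\land T_n(k,\vec x,i)\bigr).
\]
If $D_d=I(\vec a)$, then $\alpha_n(d,\vec a,b)$ holds for all standard $b$, and so by overspill for some nonstandard $b$. Conversely, if $d$ is standard and $\alpha_n(d,\vec a,b)$ holds for a nonstandard $b$, then $D_d=I(\vec a)$.

By Fact B and Lemma~\ref{lem:cut}, the oracle $0'$ can search for a number $d\in\N$ and a nonstandard $b$ satisfying $\alpha_n(d,\vec a,b)$. The search succeeds, and the $d$ that it finds is correct.
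\end{proof}

\section{Exponential Terms in Models of Arithmetic}\label{sec:exp}

Let $M$ be any countable model of $\PA$, regarded as an $\Lexp$-algebra. We show that $M$ has dense closed terms and listable types.

Let $Z=M\cup-M$ be the ordered ring of $M$, and let $\Omega$ be the real closure of its fraction field. An element of $\Omega$ is \emph{finite} if its absolute value is below some standard number. A finite element has a standard part in $\mathbb{R}$, and the finite elements of $Z$ are the standard integers.

\subsection{Density of the Standard Numbers}

Throughout this subsection, ``for large $m$'' means ``for all but finitely many $m\in\N$''. The argument resembles Hardy's comparison of orders of growth \cite{Hardy}, except that the coefficients may be infinite while the variable stays finite.

Let $p\in Z[y]$ be nonzero, and let $H(p)$ be the largest absolute value of a coefficient of $p$. The standard parts of the coefficients of $p/H(p)$ form a nonzero real polynomial, whose value at $m\in\N$ is the standard part of $p(m)/H(p)$. Hence there is $D\in\N$ such that
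\begin{equation}\label{eq:height}
H(p)/m\ \leq\ |p(m)|\ \leq\ H(p)\,m^D\qquad\text{for large }m.
\end{equation}

A \emph{term function of depth at most $d$} is a map $y\mapsto t(\vec a,y)$ from $M$ to $M$, where $\vec a$ is a tuple from $M$ and exponentiation is nested at most $d$ times in the term $t$. Let $\mathcal{E}_d$ be the ring of functions $M\to Z$ generated by these maps.

\begin{lemma}\label{lem:growth}
If $f\in\mathcal{E}_d$ is not constant on $M$, then $|f(m)|\geq m/2$ for large $m$.
\end{lemma}
\begin{proof}
We use induction on $d$. If $d=0$, then $f$ is a nonconstant polynomial over $Z$. If $H(f)$ is standard, then $f\in\Z[y]$ and the claim is clear. Otherwise, \eqref{eq:height} shows that $f(m)$ is infinite for large $m$.

Now let $f\in\mathcal{E}_{d+1}$ be nonconstant. We can write
\[
f(y)=\sum_{i=1}^{r}p_i(y)\,2^{g_i(y)},
\]
where $p_i\in Z[y]$ and each $g_i$ is a term function of depth at most $d$. This is because such sums form a ring containing $y$, the constants, and each $2^{g}$ with $g$ of depth at most $d$. Choose $r$ as small as possible. Then every $p_i$ is nonzero. Moreover, $g_i-g_j$ is nonconstant for $i\neq j$: if $g_i=g_j+c$ with $c\in M$, the two summands could be combined into $(2^cp_i+p_j)2^{g_j}$. If all the $g_i$ are constant, then $f$ is a polynomial. So we may assume that $g_1$ is nonconstant.

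Choose $l_i\in M$ with $2^{l_i}\leq H(p_i)<2^{l_i+1}$, and let $G_i=g_i+l_i$. By \eqref{eq:height}, there is $D\in\N$ such that, for large $m$ and all $i$,
\[
m^{-1}\,2^{G_i(m)}\ \leq\ |p_i(m)|\,2^{g_i(m)}\ \leq\ 2m^D\,2^{G_i(m)}.
\]
By the induction hypothesis, $|G_i(m)-G_j(m)|\geq m/2$ for $i\neq j$ and large $m$. Fix a large $m$, and consider the summand for which $G_i(m)$ is greatest. Each other summand is, in absolute value, at most $2m^{D+1}2^{-m/2}$ times this one. Since this factor tends to zero, $|f(m)|$ is at least half the absolute value of every summand. Finally, $|p_1(m)|\geq1$, and $g_1(m)\geq m/2$ by the induction hypothesis. Thus $|f(m)|\geq2^{m/2-1}\geq m/2$ for large $m$.
\end{proof}

\begin{prop}\label{prop:dense}
The $\Lexp$-algebra $M$ has dense closed terms.
\end{prop}
\begin{proof}
Given a solution of a finite system of inequations, let one unknown vary and keep the others fixed. For each inequation, the difference of its two sides is a function in some $\mathcal{E}_d$ that is not identically zero. It is either a nonzero constant or, by Lemma~\ref{lem:growth}, nonzero for large $m$. So this unknown may be given a standard value. Repeat for each unknown in turn.
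\end{proof}

\subsection{Listing the Inequation Types}

Let $V=\{\,z/n\mid z\in Z,\ 0<n\in\N\,\}$, a $\Q$-subspace of $\Omega$. By taking inverses and positive roots, we extend $x\mapsto2^x$ to a strictly increasing homomorphism from $(V,+)$ to $(\Omega^{>0},\cdot)$. In this subsection, $U$ always denotes a finite-dimensional subspace of $V$ that contains $1$. Define
\[
K(U)=\Q\bigl(U\cup\{\,2^u\mid u\in U\,\}\bigr),\qquad\delta(U)=\td K(U)-\dim U,
\]
where $\td$ is transcendence degree over $\Q$. Note that $\td K(U)\leq2\dim U$, so $\delta(U)$ is an integer.

\begin{lemma}\label{lem:schanuel}
For every $U$, we have $\delta(U)\geq-1$.
\end{lemma}
\begin{proof}
Let $1,u_1,\dots,u_r$ be a basis of $U$. A nontrivial integer combination $w$ of the $u_i$ is not in $\Q$. Since the finite elements of $V$ lie in $\Q$, the element $w$ is infinite, and $2^w$ is infinite or infinitesimal. Therefore, in any nonzero polynomial over $\Q$ evaluated at $2^{u_1},\dots,2^{u_r}$, one monomial is infinitely larger than all the others. So these $r$ elements are algebraically independent.
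\end{proof}

The field $K(U)$ is not finitely generated, because it contains roots of all orders. The next lemma shows that it nevertheless has a finite description. We use the classical fact that, if $F$ is a finitely generated extension of $\Q$, then $F^\times$ modulo its roots of unity is a free abelian group (see \cite{Karpilovsky,Covers}). The second half of the proof is the usual trace argument for the linear independence of real radicals, a result that goes back to Besicovitch and Mordell.

\begin{lemma}\label{lem:roots}
Every $U$ has a basis $\vec u=(u_1,\dots,u_k)$ such that the elements $2^{\vec r\cdot\vec u}$, for $\vec r\in(\Q\cap[0,1))^k$, are linearly independent over $F=\Q(u_1,\dots,u_k,2^{u_1},\dots,2^{u_k})$.
\end{lemma}
\begin{proof}
Start with any basis $\vec v$, and let $F=\Q(v_1,\dots,v_k,2^{v_1},\dots,2^{v_k})$. The group $\Lambda=\{\,u\in U\mid2^u\in F\,\}$ has rank $k$, and $u\mapsto2^u$ embeds it in the free abelian group $F^\times/\{\pm1\}$. So $\Lambda$ has a $\Z$-basis $\vec u$ of length $k$. This is a basis of $U$, and it gives the same field $F$.

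Let $u\in U\setminus\Lambda$ and $w=2^u$. Some power of $w$ lies in $F$, so $w$ is algebraic over $F$, of degree $d>1$, and each of its conjugates is $w$ times a root of unity. The product of the conjugates is an element of $F$ of the form $\zeta w^d$, with $\zeta$ a root of unity. Then $\zeta\in\Omega$, so $\zeta=\pm1$ and $w^d\in F$. The minimal polynomial of $w$ is thus $X^d-w^d$. It follows that $w$ has trace zero over $F$, in every finite extension that contains it.

Now suppose that $\sum c_{\vec r}\,2^{\vec r\cdot\vec u}=0$ is a finite relation over $F$. Divide it by one of the elements $2^{\vec s\cdot\vec u}$ that occur, and take the trace in a finite extension containing all the terms. For $\vec r\neq\vec s$ we have $(\vec r-\vec s)\cdot\vec u\notin\Lambda$, so we obtain $c_{\vec s}=0$.
\end{proof}

\begin{prop}\label{prop:list}
The $\Lexp$-algebra $M$ has listable types.
\end{prop}
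\begin{proof}
We first describe the list. A \emph{datum} $d$ consists of numbers $k$ and $n$, finitely many generators for an ideal $J$ of the ring
\[
R=\Q[X_1,\dots,X_k,Y_1^{\pm1},\dots,Y_k^{\pm1}],
\]
and $\Q$-linear forms $\lambda_0,\dots,\lambda_{n-1}$ in the $X_i$. Let $R'\supseteq R$ be the ring in which the $Y_i$ may have arbitrary rational exponents, and let $B_0=R'/JR'$. The monomials $Y^{\vec r}$ with $\vec r\in(\Q\cap[0,1))^k$ form a basis of $R'$ as an $R$-module, so
\begin{equation}\label{eq:sum}
B_0=\bigoplus_{\vec r}\,(R/J)\,Y^{\vec r}.
\end{equation}
Let $B_{j+1}=B_j[\,t_{j+1}^{\,q}:q\in\Q\,]$ be the group ring of $(\Q,+)$ over $B_j$. Gr\"obner bases provide a computable $\Q$-linear normal form in $R/J$, and hence in every $B_j$. Thus we can compute the $\Q$-linear relations among any finitely many elements of $B_j$, uniformly in $d$ and $j$.

If $X_1,\dots,X_k$ are linearly dependent in $B_0$, set $D_d=\emptyset$. Otherwise, let $P_0$ be their span, and define $E\colon P_0\to B_0$ by $E(\vec q\cdot\vec X)=Y^{\vec q}$. Given an inequation in $x_0,\dots,x_{n-1}$, we assign values to its subterms in order of length. We work in a ring $B_j$, with a finite-dimensional subspace $P_j$ on which $E$ is defined, starting from $j=0$.
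\begin{itemize}
\item The variable $x_i$ receives the value $\lambda_i$. The symbols $0$, $1$, $+$ and $\cdot$ are interpreted in the ring.
\item If $s$ has value $w\in P_j$, then $2^s$ receives the value $E(w)$.
\item If $s$ has value $w\notin P_j$, we move to $B_{j+1}$. We set $P_{j+1}=P_j\oplus\Q w$, and $E(p+qw)=E(p)\,t_{j+1}^{\,q}$ for $p\in P_j$ and $q\in\Q$. Then $2^s$ receives the value $E(w)=t_{j+1}$.
\end{itemize}
The inequation belongs to $D_d$ if its two sides receive different values. This procedure always halts, so the family $(D_d)$ is uniformly computable.

Now fix a tuple $\vec a$ from $M$. By Lemma~\ref{lem:schanuel}, among the spaces $U$ that contain $\vec a$ there is one, $U_0$, with $\delta(U_0)$ least. Choose a basis $\vec u$ of $U_0$ as in Lemma~\ref{lem:roots}. Let $J$ be the kernel of the map $R\to\Omega$ given by $X_i\mapsto u_i$ and $Y_i\mapsto2^{u_i}$. It is finitely generated by Hilbert's basis theorem. Choose $\lambda_i$ with $\lambda_i(\vec u)=a_i$. This defines a datum $d$, and we claim that $D_d=I(\vec a)$.

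Consider a run of the procedure. We show by induction that at each point there is an injective $\Q$-algebra homomorphism $\iota\colon B_j\to\Omega$ such that, writing $U_j=\iota(P_j)$:
\begin{enumerate}[label=(\roman*)]
\item $U_0\subseteq U_j\subseteq V$ and $\delta(U_j)=\delta(U_0)$,
\item $\iota(B_j)\subseteq K(U_j)$, and $\iota(E(p))=2^{\iota(p)}$ for all $p\in P_j$,
\item $\iota$ takes the value assigned to each subterm so far to its true value at $\vec a$.
\end{enumerate}
To begin, let $\iota(X_i)=u_i$ and $\iota(Y^{\vec q})=2^{\vec q\cdot\vec u}$. This map embeds $R/J$ in the field $F$ of Lemma~\ref{lem:roots}. By that lemma and \eqref{eq:sum}, it is injective on $B_0$.

The first two kinds of step clearly preserve (i)--(iii). For the third kind, let $v=\iota(w)$. Then $v\in M$ by (iii), $v\in K(U_j)$ by (ii), and $v\notin U_j$ by injectivity. Put $U_{j+1}=U_j\oplus\Q v$. The field $K(U_{j+1})$ is algebraic over $K(U_j)(2^v)$. If $2^v$ were algebraic over $K(U_j)$, we would have $\delta(U_{j+1})=\delta(U_0)-1$, contrary to the choice of $U_0$. So $2^v$ is transcendental over $K(U_j)$, and $\delta(U_{j+1})=\delta(U_0)$. The powers $2^{qv}$, for $q\in\Q$, are then linearly independent over $K(U_j)$. Hence $t_{j+1}^{\,q}\mapsto2^{qv}$ extends $\iota$ to an embedding of $B_{j+1}$, which again satisfies (i)--(iii).

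At the end of the run, injectivity and (iii) show that the two sides receive different values exactly when the inequation holds of $\vec a$.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (b)$\Rightarrow$(a) is immediate. For (a)$\Rightarrow$(c), the oracle $0'$ decides the congruence, so the least members of its classes form a $0'$-computable copy of $M$.

For (c)$\Rightarrow$(b), we may assume that $M$ is nonstandard and $0'$-computable, with domain $\N$. Enumerate its elements as $a_0,a_1,\dots$ in the order of their codes. By Propositions~\ref{prop:list} and~\ref{prop:indices}, there is a $0'$-computable function $g$ with $W_{g(n)}=I(a_0,\dots,a_{n-1})$ in the signature $\Lexp$. By Proposition~\ref{prop:dense}, $M$ has dense closed terms. Theorem~\ref{thm:general} now gives the required presentation.
\end{proof}

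\section{Further Questions}

By Theorem~\ref{thm:main} and Proposition~\ref{prop:limits}, adding $2^x$ to the signature costs nothing, whereas adding $\lfloor x/2\rfloor$ restores Tennenbaum's theorem. It would be interesting to locate the boundary. Our proof of Lemma~\ref{lem:schanuel} relies on all powers having the same standard base.

\begin{question}
Does some nonstandard model of $\PA$ have a negative presentation in the signature $\{+,\cdot,x^y\}$? What about $\{+,\cdot,x!\}$?
\end{question}

Theorem~\ref{thm:general} relativizes to any oracle $X$. The proof of Lemma~\ref{lem:cut}, however, runs the enumeration of the jump inside the model, and for this it needs $X\in\SSy(M)$.

\begin{question}
Let $X$ be arbitrary. Must every $X'$-computable model of $\PA$ have a computable quotient presentation whose congruence is co-c.e.\ in $X$?
\end{question}

\end{document}
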